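\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\O{{\mathcal O}}
\def\CC{{\mathcal C}}
\def\EE{{\mathcal E}}
\def\Ad{{\mathbf A}}
\def\kbar{{\bar{k}}}
\DeclareMathOperator{\Sing}{Sing}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[Codimension two integral points are not thin]{Codimension two integral points on many del Pezzo fibrations, conic bundles and Fano varieties are potentially not thin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety over a number field, and let $Z\subset X$ be closed of codimension at least two. We show that, over a finite extension, there is a set of $Z$-integral points which is not thin, in each of the following cases: $X$ is fibred over $\P^1$ in del Pezzo surfaces, unless the generic fibre has degree one and Picard rank one; $X$ is a conic bundle over $\P^n$ with discriminant of degree at most eight; $X$ is a Fano threefold, or a Fano $n$-fold of Picard rank one and index at least $n-2$, other than a sextic double cover of projective space. In particular, the puncturing problem of Hassett and Tschinkel has a positive answer for these varieties.
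\end{abstract}

\maketitle

\section{Introduction}

The arithmetic puncturing problem of Hassett and Tschinkel \cite{HT} asks whether subsets of codimension two can affect potential density. For smooth varieties it reads as follows.

\begin{question}\label{ht}
Suppose that a smooth projective variety $X$ over a number field has potentially dense rational points, and that $Z\subset X$ is closed of codimension at least two. Must the $Z$-integral points be potentially dense too?
\end{question}

The original problem allows canonical singularities, and in that generality Bartsch, Javanpeykar and Levin \cite{BJL} found counterexamples. Positive answers for some smooth varieties appear in \cite{HT} and \cite{MZ}. The closest work to ours is that of McKinnon and Roth \cite{MR}. They treat threefolds fibred over $\P^1$ in del Pezzo surfaces of degree at least three, and Fano threefolds of Picard rank one and index at least two, with a restriction on $Z$ for the double Veronese cone.

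If $X$ is rationally connected, then $X-Z$ is simply connected, and following Corvaja and Zannier \cite{CZ} one can ask for more than density. A set of $K$-points of a variety is {\em thin} if, outside a proper closed subset, it is covered by the images of the $K$-points under finitely many irreducible finite covers of degree at least two. Thus a set which is not thin is Zariski dense, and Hilbert's irreducibility theorem holds for it. Luger \cite{Lu} has found such sets of integral points on punctured linear algebraic groups.

The minimal model program leads to three kinds of rationally connected threefold: del Pezzo fibrations, conic bundles, and Fano threefolds. We prove a theorem for each kind, in every dimension. Throughout, $k$ is a number field and $\kbar$ is its algebraic closure. We say that a smooth projective variety $X$ over $\kbar$ has {\em property (H)} if, for every closed $Z\subset X$ of codimension at least two, there are a number field $K$ over which $X$ and $Z$ are defined and a subset of $X(K)$ which is $Z$-integral at every place of $K$ and is not thin.

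A {\em del Pezzo manifold} of dimension $n\geq 2$ is a smooth projective variety whose anticanonical class is geometrically of the form $(n-1)H$, with $H$ ample. Its degree is $H^n$.

\begin{thm}\label{fibration}
Let $X$ be a smooth projective variety over $\kbar$, with a morphism onto a smooth curve $B$. Assume that the generic fibre, as a variety over $\kbar(B)$, is one of the following:
\begin{enumerate}
\item a del Pezzo manifold of degree at least two, or of dimension at least five;
\item a del Pezzo surface of degree one and Picard rank at least two;
\item a conic bundle over $\P^1$ with at most seven singular geometric fibres.
\end{enumerate}
If $B=\P^1$, then $X$ has property (H). If $B$ has genus one, then the $Z$-integral points are potentially Zariski dense for every $Z$ of codimension at least two.
\end{thm}

Over a base of higher genus the rational points are not potentially dense, so this answers Question~\ref{ht} for every $B$.

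\begin{thm}\label{conic}
Let $X\to\P^n$, $n\geq 2$, be a conic bundle over $\kbar$, with $X$ smooth and projective. If the discriminant has degree at most eight, then $X$ has property (H).
\end{thm}

\begin{thm}\label{fano}
Let $X$ be a smooth Fano variety of dimension $n\geq 3$ over $\kbar$. If $n\geq 4$, assume that $X$ has Picard rank one and index at least $n-2$. If $X$ is not a double cover of $\P^n$ branched along a sextic, then $X$ has property (H).
\end{thm}

The bounds seven and eight are those of the unirationality theorem of Koll\'ar and Mella \cite{KM}, which we use. We have not been able to treat fibrations in del Pezzo surfaces of degree one and Picard rank one, conic bundles with larger discriminant, or sextic double solids. For general members of these families, potential density is to our knowledge open even for rational points. Cheltsov and Tschinkel \cite{ChT} have proved it for some special sextic double solids, and our method does not cover their examples.

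As in \cite{MR} and \cite{MZ}, we move integral points along complete curves of genus at most one which miss $Z$. The use of Faltings' theorem on several families of elliptic curves to escape thin sets is due to Corvaja and Zannier \cite{CZ} and Demeio \cite{De}. We combine these ideas in a purely geometric criterion, Theorem~\ref{criterion}, which requires no information about Mordell--Weil ranks.

Section 2 contains definitions and a lemma on curves, and section 3 proves the criterion. In section 4 we construct pencils of genus one curves on conic bundle surfaces. Sections 5, 6 and 7 prove the three theorems above, and section 8 gives an application to linear systems.

\section{Preliminaries}

All fields have characteristic zero. Varieties are quasi-projective and geometrically integral. We write $\Ad_K$ for the ad\`eles of a number field $K$. The next definition is from \cite{MZ}.

\begin{dfn}
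Let $X$ be a projective variety over $K$, and let $Z\subset X$ be closed, with Weil functions $\lambda_{Z,v}$. A set $R\subset (X-Z)(K)$ is {\em everywhere $Z$-integral} if there are real numbers $n_v\geq0$, almost all zero, with $\lambda_{Z,v}\leq n_v$ on $R$ for every place $v$, archimedean or not.
\end{dfn}

This implies integrality in the sense of \cite{HT} and \cite{MR}. Put $V=X-Z$. Each $\lambda_{Z,v}$ is continuous on $V(K_v)$, and for almost all $v$ it vanishes on the $v$-integral points of a given model of $V$. Hence any subset of $V(K)$ which is relatively compact in the locally compact space $V(\Ad_K)$ is everywhere $Z$-integral.

\begin{lem}\label{blowup}
Let $f\colon X\to X'$ be a birational morphism of smooth projective varieties over $\kbar$. If $X'$ has property (H), then so does $X$.
\end{lem}

\begin{proof}
Let $Z'$ be the union of the images of $Z$ and of the exceptional locus. It has codimension at least two, and $f^{-1}$ embeds $X'-Z'$ as an open subset of $X-Z$.
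\end{proof}

For a trivial cover, the following lemma is essentially the lemma on curves used in \cite{MZ} and \cite{MR}. The general case lets us enlarge a Galois group while keeping a point integral.

\begin{lem}\label{curves}
Let $E$ be a smooth projective curve of genus at most one over a number field $K$, with $E(K)$ infinite. Let $\tilde E\to E$ be a finite Galois cover with group $\Pi$, where $\tilde E$ is smooth and connected, but perhaps not geometrically connected. Let $N\subset\Pi$ be the normal subgroup generated by the inertia groups. Let $c\in E(K)$ lie outside the branch locus, with decomposition group $H$. Then every neighbourhood of $c$ in $E(\Ad_K)$ contains infinitely many points of $E(K)$ with decomposition group $HN$, up to conjugacy.
\end{lem}

\begin{proof}
The connected curve $\tilde E/HN$ is \'etale over $E$ and has a $K$-point above $c$. It is therefore isomorphic or isogenous to $E$, and has infinitely many $K$-points. Replacing $E$ by this curve, we may assume that $\Pi=HN$.

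If $E\cong\P^1$, the claim is Hilbert's irreducibility theorem with weak approximation \cite[Chapter 3]{Se}.

Suppose that $E$ has genus one, and take $c$ as the origin. A point whose decomposition group is a proper subgroup $J\subset\Pi$ lifts to a $K$-point of $\tilde E/J$. Consider any proper subgroup $J$ for which $\tilde E/J$ has a $K$-point. If $\tilde E/J\to E$ is ramified, then $\tilde E/J$ has finitely many $K$-points, by Faltings' theorem. If it is \'etale, then $J\supset N$, so $J$ contains no conjugate of $H$, and $c$ does not lift. By the Mordell--Weil theorem, the image of $(\tilde E/J)(K)$ is then a nontrivial coset of a subgroup of finite index in $E(K)$.

Intersecting these subgroups, we get an infinite subgroup of $E(K)$ in which all but finitely many points have decomposition group $\Pi$. An infinite subgroup of the compact group $E(\Ad_K)$ accumulates at the origin.
\end{proof}

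\section{Propagating integral points}

\begin{dfn}
Let $V$ be a smooth variety over a field $F$. An {\em admissible family} on $V$ consists of
\begin{enumerate}
\item a smooth projective morphism $p\colon\CC\to T$ of smooth varieties, whose fibres (the {\em members}) are geometrically connected curves of genus at most one;
\item a morphism $u\colon\CC\to V$;
\item a nonempty open set $M\subset V\times\A^r$, for some $r\geq0$, and a smooth morphism $\rho\colon M\to\CC$ with $u(\rho(x,t))=x$.
\end{enumerate}
The family {\em crosses} an effective divisor $D$ if $u^*D$ has a point of multiplicity one on the generic member.

A smooth projective variety $S$ over $F$ is {\em mobile} if, for every prime divisor $D\subset S$ and every closed $Z\subset S$ of codimension at least two, some admissible family on $S-Z$ crosses $D$. All of these objects are to be defined over $F$.
\end{dfn}

Condition (c) ensures that a general rational point of $V$ lies on members defined over the same field. We will use the following three observations freely.

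First, suppose that $I$ is a smooth variety over $S$, birational over $S$ to $S\times\A^r$, and that $I\to T$ is a proper surjection. Suppose that its generic fibre is a curve which misses the preimage of $Z$ and whose geometric components have genus at most one. Taking the Stein factorization and shrinking the base then gives an admissible family on $S-Z$.

Second, an admissible family on the generic fibre of a fibration spreads out to an admissible family on the total space, with members lying in fibres.

Third, on a mobile variety we can cross any effective divisor that has a component of multiplicity one, by adding the pairwise intersections of its components to $Z$.

\begin{lem}\label{bundle}
Let $S$ be smooth and projective of dimension $n$ over $F$, and let $\EE$ be a globally generated vector bundle of rank $n-1$. Assume that a general section vanishes on a nonempty curve whose geometric components have genus at most one. Then for every $Z$ of codimension at least two, these curves give an admissible family on $S-Z$. It crosses every reduced divisor which meets its general member.
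\end{lem}

\begin{proof}
The variety $I=\{(s,x)\in H^0(\EE)\times S : s(x)=0\}$ is a vector bundle over $S$, and has dimension $h^0(\EE)+1$. So the preimage of $Z$ does not dominate $H^0(\EE)$. The preimage of a reduced divisor is reduced, and stays reduced on the generic fibre of $I\to H^0(\EE)$.
\end{proof}

To an admissible family we attach the variety of {\em steps}
\[W=M\times_T\CC=\{(x,t,c) : p(\rho(x,t))=p(c)\},\]
with its start and end maps $a(x,t,c)=x$ and $e(x,t,c)=u(c)$. The map $a$ is smooth, and its nonempty fibres are geometrically irreducible. A step with $c=\rho(x,t)$ is {\em stationary}. A closed set $Y\subset V$ is {\em invariant} under the family if $e(a^{-1}(Y))\subset Y$. A rational function $\phi$ is constant on the general member if and only if $a^*\phi=e^*\phi$.

The next lemma is a form of the quotient by chains of curves due to Campana and to Koll\'ar, Miyaoka and Mori (see \cite[IV.4]{Ko}).

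\begin{lem}\label{chains}
Let $\pi\colon V\to B$ be a dominant morphism of smooth varieties over $\kbar$ with irreducible general fibre. Suppose we have a collection of admissible families on $V$, and that every rational function which is constant on the general member of each family lies in $\kbar(B)$. Then there are a finite subcollection and a dense open set $U_0\subset V$ with the following property: if a closed set is invariant under the subcollection and contains a point $x\in U_0$, then it contains $\pi^{-1}(\pi(x))$.
\end{lem}

\begin{proof}
For a finite sequence $w=(i_1,\ldots,i_m)$ of families, let $W_w=W_{i_1}\times_V\cdots\times_VW_{i_m}$ parametrize chains of steps, each starting where the previous one ends. We again write $a$ and $e$ for the start and end of a chain. The map $a$ is a composition of smooth maps with irreducible or empty fibres, so $W_w$ and the nonempty fibres of $a$ are irreducible. A general point of $V$ is the start of a stationary chain, so both $a$ and $e$ are dominant.

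Fix a projective closure $\bar V$, and let $\Gamma_w\subset\bar V\times\bar V$ be the closure of the image of $(a,e)$. It is irreducible and contains the diagonal. Padding chains with stationary steps shows that $\Gamma_{ww'}\supset\Gamma_w\cup\Gamma_{w'}$. So if we choose $w$ with $\Gamma=\Gamma_w$ of maximal dimension, then $\Gamma$ contains every $\Gamma_{w'}$.

For general $x$, the fibre $\Gamma_x$ is the closure of $e(a^{-1}(x))$, and so is irreducible. If $(x,y)$ is general in $\Gamma$, then $x$ and $y$ are both general in $V$. The inclusion $\Gamma_{ww}\subset\Gamma$ gives $\Gamma_y\subset\Gamma_x$, and equality follows by dimension. Thus the rational map $\gamma\colon x\mapsto[\Gamma_x]$ to the Chow variety of $\bar V$ satisfies $\gamma(x)=\gamma(y)$ on $\Gamma$, wherever both sides are defined. In particular, $\gamma$ is constant on the general member of each family, so it factors through $B$.

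For general $x$, and general $y$ in the fibre of $\pi$ through $x$, we now have $y\in\Gamma_y=\Gamma_x$. So for $x$ in a dense open set $U_0$, the closure of $e(a^{-1}(x))$ contains that fibre. A closed set which contains $x$ and is invariant under the families in $w$ contains $e(a^{-1}(x))$.
\end{proof}

\begin{thm}\label{criterion}
Let $\pi\colon X\to B$ be a surjective morphism of smooth projective varieties over $\kbar$, where $B$ is a point or a curve of genus at most one. Assume that the generic fibre has a birational morphism onto a mobile, geometrically rationally connected variety $S$ over $F=\kbar(B)$. If $B$ is a point or $\P^1$, then $X$ has property (H). If $B$ has genus one, then for each $Z$ of codimension at least two there is a Zariski dense, everywhere $Z$-integral set over some number field.
\end{thm}

\begin{proof}
Fix $Z$, and put $V=X-Z$. Let $S^\circ\subset S$ be the complement of the images of $Z$ and of the exceptional locus. We regard $S^\circ$ as an open subset of the generic fibre of $V\to B$. The variety $S$ is geometrically simply connected and $S-S^\circ$ has codimension at least two, so $S^\circ$ is geometrically simply connected as well.

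\medskip\noindent
{\it Step 1: the families.} Let $\phi\in F(S)$ be nonconstant. There is an admissible family on $S^\circ$ which avoids the indeterminacy locus of $\phi$ and crosses its divisor of zeros. The function $\phi$ is not constant on the general member. Lemma~\ref{chains} therefore applies to the families on $V$ spread out from $S^\circ$. It gives finitely many families and an open set $U_0$.

Let $D_1,\ldots,D_s$ be the prime divisors of $S^\circ$ which miss $U_0$. For each $j$, we add to our list a family on $S^\circ$ which crosses $D_j$ and avoids the pairwise intersections of $D_1,\ldots,D_s$. We call the families in the resulting finite list $(\CC_i,T_i,M_i,p_i,u_i,\rho_i)$.

\medskip\noindent
{\it Step 2: the sections.} We need a variety $\Sigma$ parametrizing sections $B\to V$ of $\pi$, such that $\Sigma\times B\to V$ is dominant. If $B$ is a point, take $\Sigma=V$.

If $B$ is a curve, we argue as in \cite[section 5]{MR}. By \cite{GHS}, the map $X\to B$ has a section. Attaching very free curves in smooth fibres and smoothing (\cite[2.13]{KMM}, \cite[II.7.9 and IV.6.10]{Ko}) gives a section whose normal bundle $\mathcal N$ has $H^1(\mathcal N(-b))=0$ for all $b\in B$. On a neighbourhood $\Sigma$ of it in the space of sections, the evaluation map $\Sigma\times B\to X$ is smooth. The preimage of $Z$ then has dimension less than $\dim\Sigma$, so after shrinking $\Sigma$ all of its sections miss $Z$.

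\medskip\noindent
{\it Step 3: the number field.} Enlarge $k$ so that everything chosen so far is defined over $k$, and so that $B(k)$ is dense in $B$. By Noether normalization, there is an integer $d$ such that the points of $\Sigma$ defined over extensions $K/k$ with $[K:\Q]\leq d$ are Zariski dense. By Merel's theorem \cite{Me}, there is an integer $\nu>0$ which kills the rational torsion of every elliptic curve over every such $K$. (The same combination of facts is used by Colliot-Th\'el\`ene in the appendix to \cite{DW}.)

If the members of the $i$th family have genus one, choose a relatively ample line bundle $L_i$ on $\CC_i$, defined over $k$, of degree $\delta_i$ on the members. Consider the points $c\in\CC_i$ for which $\nu(L_i-\delta_ic)$ is trivial on the member through $c$. They form a closed set which is finite on each member. Let $M_i^\circ\subset M_i$ be the complement of its preimage. In genus zero, put $M_i^\circ=M_i$. In both cases, if $[K:\Q]\leq d$ and $(x,t)\in M_i^\circ(K)$, then the member through $\rho_i(x,t)$ has infinitely many $K$-points.

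Let $U$ be the intersection of $U_0$ with the images of all the $M_i^\circ$ in $V$. It is a dense open set. We can therefore choose $K$ with $[K:\Q]\leq d$ and a section $\sigma\in\Sigma(K)$ which meets $U$. Let $\Omega\subset V(\Ad_K)$ be a relatively compact open set containing the compact set $\sigma(B(\Ad_K))$, and put
\[R=U(K)\cap\Omega.\]
This set is everywhere $Z$-integral. Neither $K$ nor $R$ will change again.

\medskip\noindent
{\it Step 4: $R$ is dense.} Let $b\in B(K)$ satisfy $\sigma(b)\in U$, and let $R_b$ be the intersection of $R$ with the fibre $V_b$. Suppose that $x\in R_b$ and $(x,t)\in M_i^\circ(K)$. By Lemma~\ref{curves} for the trivial cover, infinitely many $K$-points of the member through $\rho_i(x,t)$ map into $\Omega$. All but finitely many of them map into $U$, so the whole member maps into the closure $\overline{R_b}$.

For fixed $x$, these $t$ are dense in $\A^r$, so $e_i(a_i^{-1}(x))\subset\overline{R_b}$. Since $a_i$ is an open map, $a_i^{-1}(\overline{R_b})$ is the closure of $a_i^{-1}(R_b)$. Thus $\overline{R_b}$ is invariant. It contains $\sigma(b)\in U_0$, so it equals $V_b$. These points $b$ are dense in $B$, so $R$ is dense in $V$. This finishes the case of genus one.

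\medskip\noindent
{\it Step 5: $R$ is not thin.} Now let $B$ be a point or $\P^1$. Let $Y\to V$ be the normalization of $V_K$ in a finite Galois extension of $K(V)$, with group $G$. Let $U_1\subset U$ be a dense open set over which $Y$ is \'etale. It suffices to find a point of $R\cap U_1$ with decomposition group $G$. Indeed, given finitely many covers, we may take $Y$ to be a common Galois closure and $U_1$ as small as we like.

We first shrink $U_1$. For a subgroup $H\subset G$, let $\CC_{i,H}$ be the normalization of $\CC_i$ in the pullback of $Y/H$. It is irreducible, because the generic fibre of $u_i$ is dominated by an open subset of affine space, and so is geometrically irreducible. Choose a dense open set $T_i^\circ\subset T_i$ over which $\CC_{i,H}$ is smooth for every $H$. By Stein factorization and irreducibility, all geometric components of all fibres of $\CC_{i,H}$ over $T_i^\circ$ have the same genus, and the same degree over the corresponding member. By the Riemann--Hurwitz formula, if one of these components is \'etale over its member, then they all are. In that case we say that $Y/H$ is {\em unramified along} the $i$th family. We shrink $U_1$ so that for every $x\in U_1$ and every $i$ there is some $(x,t)\in M_i^\circ$ lying over $T_i^\circ$. If $x$ is $K$-rational, then $t$ can be taken $K$-rational.

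Let $F'$ be the algebraic closure of $K(B)$ in $K(Y)$, and let $G_0\subset G$ be the normal subgroup fixing $F'$ pointwise. Choose $b$ as in Step 4, with $V_b\cap U_1\neq\emptyset$, such that $b$ is unramified in $F'$ with decomposition group $G/G_0$. For $B=\P^1$ this is possible by Hilbert's irreducibility theorem, and for a point it is automatic. By Step 4, the set $R_b\cap U_1$ is nonempty. Choose a point $x$ in it whose decomposition group $H$ has the largest possible order. Then $HG_0=G$, and it remains to prove that $G_0\subset H$.

For each $i$, choose $(x,t)\in M_i^\circ(K)$ over $T_i^\circ$, and let $E$ be the member through $\rho_i(x,t)$. Apply Lemma~\ref{curves} to a connected component $\tilde E$ of the normalized pullback of $Y$ to $E$, chosen so that $H$ is a decomposition group at $\rho_i(x,t)$. We obtain points of $R_b\cap U_1$ with decomposition group $HN$. By maximality $N\subset H$, so $\tilde E/H\to E$ is \'etale. Hence $Y/H$ is unramified along every one of our families.

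Let $D\subset V_\kbar$ be a prime divisor over which $Y/H$ is branched. We claim that $D$ is invariant. Let $D'$ be a component of $u_i^{-1}(D)$ which meets $\rho_i(M_i)$. The map $u_i$ is smooth on the open set $\rho_i(M_i)$, so $\CC_{i,H}$ is branched over $D'$. Therefore $D'$ does not dominate $T_i$, and so it is a union of members. This proves the claim.

If $D$ meets $U_0$, it follows that $D$ contains a fibre of $\pi$. This is impossible if $B$ is a point, and otherwise it forces $D$ to lie over a point of $B$. So over $S^\circ$, the only possible branch divisors are $D_1,\ldots,D_s$.

One of our families crosses $D_j$ at a point which lies on none of the other $D_l$. At that point $D_j$ is smooth, with local equation $f$, say. By Abhyankar's lemma, $Y/H$ is \'etale locally a disjoint union of covers $z^m=f$. The function $f$ restricts to a uniformizer on the member, and $Y/H$ is unramified along the family, so each $m$ is $1$. Hence $D_j$ is not a branch divisor.

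By purity, $Y/H$ is \'etale over $S^\circ$, so it splits completely over $S^\circ_{\bar F}$. This says that $G_0$ acts trivially on $G/H$. Thus $G_0\subset H$, and $H=G$.
\end{proof}

\section{Surfaces}

A {\em conic bundle} is a flat morphism of smooth projective varieties whose fibres are isomorphic to plane conics. Koll\'ar and Mella \cite[Corollary 8]{KM} prove that a conic bundle over $\P^1_F$ with an $F$-point and at most seven singular geometric fibres is unirational over $F$. In particular, its $F$-points are dense.

With seven singular fibres, the anticanonical system has a base point or a fixed curve, so it is of no use for avoiding an arbitrary finite set. We replace it by a pencil of nodal bisections. The point is that a general bisection of genus one can have its nodes anywhere, and in particular at rational points.

\begin{thm}\label{surface}
Let $h\colon S\to\P^1$ be a conic bundle over a field $F$, with at most seven singular geometric fibres and with $S(F)\neq\emptyset$. Then $S$ is mobile.
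\end{thm}

\begin{proof}
Let $Z\subset S$ be finite, and let $D$ be a prime divisor. If $D$ dominates $\P^1$, we use the fibres of $h$. So assume that $D$ lies in a fibre. After blowing up general $F$-points, we may assume that there are exactly seven singular fibres, so that $K_S^2=1$. Let $f$ be the class of a fibre. Until the last paragraph, we work over $\bar F$.

Let $\tau\colon A\to\P^1$ be a double cover branched at four general points, with involution $\iota$. The sections of the smooth surface $S\times_{\P^1}A$ over $A$ correspond to the maps $\sigma\colon A\to S$ with $h\sigma=\tau$, and they pass only through smooth points of fibres. Call $\sigma$ {\em balanced} if, for each singular fibre of $h$, the two points of $A$ which map to it go to different components.

By Tsen's theorem, the generic fibre over $A$ is a projective line. By weak approximation there is a balanced section $\sigma_0$, and there are sections $\sigma\neq\sigma_0$ which meet the same fibre components as $\sigma_0$ and agree with $\sigma_0$ at arbitrarily many points. For these, $\sigma-\sigma_0$ is numerically a multiple of a fibre, so $\sigma^2=2\sigma\cdot\sigma_0-\sigma_0^2$. We may therefore fix a balanced $\sigma$ whose normal bundle $\mathcal N=\sigma^*T_{S/\P^1}$ has degree $e\geq 5$.

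Since $\sigma\neq\sigma\iota$, the map $\sigma$ is birational onto its image $C$. The class $C+K_S$ is orthogonal to every component of every fibre, so $C\sim-K_S+mf$ for some integer $m$. Then
\[e+4=-K_S\cdot C=2m+1,\qquad C^2=4m+1,\qquad p_a(C)=m+1.\]

For every effective divisor $\xi$ of degree at most four on $A$, we have $H^1(\mathcal N(-\xi))=0$. So for fixed $A$ the deformations of $\sigma$ form a smooth variety of dimension $e$, on which restriction to $\xi$ is a smooth map. Moreover, $\sigma$ deforms along with the four branch points. A general deformation has the following properties.
\begin{itemize}
\item It misses $Z$. Meeting $Z$ is one condition at one of finitely many points of $A$.
\item It is an immersion. The derivative can vanish only at a ramification point of $\tau$, and there its vanishing is one condition.
\item Its image has only nodes. Only pairs of points $a\neq\iota a$ can be identified. These pairs vary in one parameter, while having the same image and the same tangent is two conditions on the restriction to $2a+2\iota a$.
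\end{itemize}
The curve $C$ determines the branch points, and it determines $\sigma$ up to $\iota$. We thus obtain a family of dimension $e+4=2m+1$ in $|-K_S+mf|$. Its curves are irreducible, have geometric genus one and exactly $m$ nodes, and miss $Z$. Since $\tau$ is unramified over $h(D)$, the divisor $\sigma^*D$ is nonzero and reduced for each of them.

Blow up the nodes of such a curve. Its strict transform $\tilde C$ is smooth of genus one, with $\tilde C^2=C^2-4m=1$. The surface is rational, so $h^0(\O(\tilde C))=1+h^0(\O_{\tilde C}(\tilde C))=2$. In other words, the curves of $|-K_S+mf|$ which are singular at these $m$ points form a pencil. So the map taking a curve of our family, with an ordering of its nodes, to the corresponding point of $S^m$ has fibres of dimension at most one. Its image has dimension at least $2m$, and therefore contains a dense open subset of $S^m$.

Since $S(F)$ is dense, some curve $C$ of our family has all of its nodes at $F$-points. The corresponding pencil is then defined over $F$. On the blowup of the nodes, the member $\tilde C$ is smooth of genus one, misses the preimage of $Z$, and meets the pullback of $D$ in a nonzero reduced divisor. These conditions are open, so they hold for the generic member. Blowing up the base point of the pencil gives the required admissible family.
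\end{proof}

\section{Del Pezzo fibrations}

We use the classification of del Pezzo manifolds \cite[Chapter 3]{IP}. If the degree is at least two, then $|H|$ is basepoint free. If the degree is one, then the manifold is a sextic
\[w^2=\Phi(x_1,\ldots,x_n,z)\]
in $\P(1,\ldots,1,2,3)$, where $\Phi$ has degree three in $z$. We write $\mathcal R$ for the divisor $w=0$, which is smooth and irreducible. The construction for degree one below uses tangency to the branch locus, an idea from \cite{BT}.

\begin{lem}\label{delpezzo}
Let $S$ be a del Pezzo manifold over $F$, with $H$ defined over $F$. If $S$ has degree one, assume that $\mathcal R(F)$ is dense in $\mathcal R$. Then $S$ is mobile.
\end{lem}

\begin{proof}
If the degree is at least two, apply Lemma~\ref{bundle} to $\O(H)^{\oplus(n-1)}$. The zero loci have genus one by adjunction, and they meet every divisor.

Suppose that the degree is one, and let $D$ and $Z$ be given. Choose a general point $b\in\mathcal R(F)$. Then $b\notin Z$ and $\partial\Phi/\partial z(b)\neq0$, and $b\notin D$ unless $D=\mathcal R$. Change the $x_j$ linearly, and add to $z$ the product of $x_1$ with a suitable linear form. We may then assume that $b=(1:0:\cdots:0)$, and that in the chart $x_1=1$ the linear part of $\Phi$ is $\lambda z$, with $\lambda\neq0$.

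The projection $(x_2:\cdots:x_n:z)$ to $\P(1,\ldots,1,2)$ is regular on $S-\{b\}$. Its target has dimension $n-1$, so the closure of a general fibre misses $Z$. In our chart, the fibre over $(v_2:\cdots:v_n:\alpha)$ is given by
\[x_j=v_js,\qquad z=\alpha s^2,\qquad w^2=s^2P(s),\]
where $\deg P\leq4$, and $P(0)\neq0$ for general $\alpha$. Its components have geometric genus at most one, so resolving the projection gives an admissible family on $S-Z$.

If $D=\mathcal R$, the family crosses $D$ because $w$ has a simple zero on each branch at $s=0$. If $D\neq\mathcal R$, then $D$ misses $b$. The projection is then regular on $D$, and is given by sections of multiples of $H$, so it is finite on $D$. Thus $D$ dominates the target, and the family crosses it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fibration}]
Let $S$ be the generic fibre, over $F=\kbar(B)$. It is geometrically rationally connected. By \cite{GHS} and \cite[2.13]{KMM}, every smooth projective $F$-variety with this property has dense $F$-points. We check the remaining hypothesis of Theorem~\ref{criterion}.

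In case (a), the class $H$ is Galois invariant because the geometric Picard group is torsion free, and it descends to $F$ because $S(F)\neq\emptyset$. If the degree is one and $n\geq5$, then $-K_{\mathcal R}=(n-4)H$ is ample, so $\mathcal R(F)$ is dense. Lemma~\ref{delpezzo} shows that $S$ is mobile.

In case (c), $S$ is mobile by Theorem~\ref{surface}.

In case (b), contract an extremal ray over $F$. The result is either a birational morphism to a del Pezzo surface of degree at least two, or a conic bundle over $\P^1$ with seven singular fibres. Both have just been dealt with.
\end{proof}

\begin{rem}
Theorem~\ref{fibration} fails if $X$ is allowed terminal singularities, for a reason similar to the one in \cite{BJL}. Let $C$ be a hyperelliptic curve of genus at least two. Divide $C\times\P^1\times\P^1$ by the involution which is hyperelliptic on $C$ and is $x\mapsto-x$ on the other factors. The quotient is a rational threefold with isolated singularities of type $\frac12(1,1,1)$, fibred over $\P^1$ in quadrics. Its smooth locus has an \'etale double cover which dominates $C$. By the theorems of Chevalley--Weil and Faltings, integral points on the smooth locus are never dense.
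\end{rem}

\section{Conic bundles}

\begin{proof}[Proof of Theorem~\ref{conic}]
Let $h\colon X\to\P^n$ be the conic bundle. Its discriminant $\Delta$ is a reduced divisor. Over a smooth point of $\Delta$ the fibre is a pair of distinct lines, and near their intersection $X$ is \'etale locally given by $xy=\delta$, where $\delta$ is an equation for $\Delta$ (see \cite{Sa}). The variety $X$ is rationally connected by \cite{GHS}, so by Theorem~\ref{criterion} it is enough to show that $X$ is mobile over $\kbar$.

Let $D$ and $Z$ be given. A general fibre of $h$ misses $Z$, so if $D$ dominates $\P^n$ we use the fibres. Otherwise $h(D)$ is a hypersurface.

Let $P$ be a general point of $\P^n$ if $\deg\Delta\leq7$, and a general point of a component of $\Delta$ if $\deg\Delta=8$. The fibres which meet $Z$ in a curve lie over a set of dimension at most $n-2$, so $Z\cap h^{-1}(P)$ is finite.

Let $F$ be the function field of the $\P^{n-1}$ of lines through $P$, let $\ell$ be the generic such line, and put $S=X\times_{\P^n}\ell$. Then $S$ is the generic fibre of a birational model of $X$ over $\P^{n-1}$. The hypersurface $\Delta\cup h(D)$ either misses $P$ or is smooth there, so $\ell$ meets it transversally. Hence $S\to\ell$ is a conic bundle with smooth total space and $\deg\Delta$ singular fibres, and $D$ pulls back to a nonzero reduced divisor $D_S$. The preimage $Z_S$ of $Z$ is finite: over $P$ this holds by our choice, and elsewhere it holds because $\dim Z\leq n-1$.

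The fibre of $S$ over $P$ comes from $\kbar$. So $S$ has $F$-points, and the components of that fibre are defined over $F$. If $\deg\Delta\leq7$, then $S$ is mobile by Theorem~\ref{surface}. If $\deg\Delta=8$, contract one of the two components over $P$, chosen to be different from $D_S$, and add its image to the set to be avoided. Theorem~\ref{surface} applies to the contracted surface. In both cases we get an admissible family on $S-Z_S$ which crosses $D_S$. It spreads out to an admissible family on $X-Z$ which crosses $D$.
\end{proof}

\section{Fano varieties}

\begin{proof}[Proof of Theorem~\ref{fano}]
Suppose first that the Picard group is generated by an ample class $H$. Fano varieties are rationally connected, so it suffices to show that $X$ is mobile. Fix $D$ and $Z$. Since $D$ is ample, it meets every complete curve.

If $X$ is a projective space or a quadric, apply Lemma~\ref{bundle} to $\O(H)^{\oplus(n-1)}$. If the index is $n-1$, apply Lemma~\ref{delpezzo}. We may thus assume that the index is $n-2$, and write $H^n=2g-2$. The sextic double covers are the case $g=2$. By the classification of Iskovskikh and Mukai (\cite[Chapters 4 and 5]{IP}, \cite{Mu}, \cite{Mel}), the other possibilities are:
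\begin{enumerate}
\item a quartic hypersurface ($g=3$);
\item a double cover of a smooth quadric branched along a quartic section ($g=3$), or a complete intersection of type $(2,3)$ ($g=4$) or $(2,2,2)$ ($g=5$);
\item a quadric section of a linear section of the cone over $\mathrm{Gr}(2,5)$, missing the vertex ($g=6$);
\item a variety with $g\in\{7,8,9,10,12\}$ and $H$ very ample.
\end{enumerate}
In cases (a) and (d), a general three-dimensional linear section contains infinitely many lines \cite[Chapter 4]{IP}, and meets $Z\cup\Sing D$ in dimension at most one. We fix a line $L\subset X$ which is not contained in $Z\cup\Sing D$.

\medskip\noindent
{\it Case (a):} We project from $L$, as Harris and Tschinkel do in \cite{HaT}. The blowup of $L$ is fibred in plane cubics over $\P^{n-1}$. Since $L\cap Z$ is finite, the preimage of $Z$ has dimension at most $n-2$, and so misses the general cubic. Since $L\not\subset\Sing D$, the pullback of $D$ is reduced, so the cubics cross $D$.

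\medskip\noindent
{\it Case (b):} The system $|H|$ maps $X$ to a quadric $Q\subset\P^{n+g-2}$. For $g=5$ we choose $Q$ to be a singular member of the net. Let $c$ be the corank of $Q$. Since $X$ is smooth, the vertex of $Q$ misses $X$, and so $c\leq g-3$. Projection from the vertex gives a morphism $f$ from $X$ to a smooth quadric $Q'$ of dimension $n+g-3-c$.

In each case $n+c\geq g-1$, so $Q'$ contains linear spaces $\Lambda$ of dimension $g-2-c$, that is, of codimension $n-1$. Let $T$ be a component of the variety of these spaces, and put $I=\{(\Lambda,x)\in T\times X: f(x)\in\Lambda\}$. By homogeneity of $Q'$, the map $I\to X$ is a Zariski locally trivial bundle with smooth rational fibres, and $\dim I=\dim T+1$. So the preimage of $Z$ does not dominate $T$, and the preimage of $D$ is reduced.

The cone over $\Lambda$ is a $\P^{g-2}$ contained in $Q$. Thus $I\to T$ is surjective, and its general fibre is a smooth double cover of a line with four branch points, a smooth plane cubic, or a smooth intersection of two quadrics in $\P^3$. Each has genus one.

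\medskip\noindent
{\it Case (c):} Let $\mathcal U$ be the pullback to $X$ of the tautological subbundle on $\mathrm{Gr}(2,5)$. The bundle $\mathcal U^\vee\oplus\O(H)^{\oplus(n-3)}$ is globally generated, with determinant $-K_X$. A general section vanishes on a smooth curve of degree four with trivial canonical bundle, so Lemma~\ref{bundle} applies.

\medskip\noindent
{\it Case (d):} Choose $n-2$ general hyperplanes containing $L$. Let $Y$ be the closure of the generic fibre of the resulting map $X\dashrightarrow\P^{n-3}$. It is a threefold over $F=\kbar(\P^{n-3})$, cut out in $X_F$ by $n-3$ general hyperplanes through $L$. (If $n=3$, then $Y=X$.)

The threefold $Y$ is smooth away from $L$ by Bertini's theorem. It is smooth along $L$ because $n-3$ general sections of $N_{L/X}^\vee(1)$, a globally generated bundle of rank $n-1$ on a curve, are everywhere independent. By the Lefschetz theorem, $Y$ is a Fano threefold of geometric Picard rank one, index one and genus $g$. The generality of the hyperplanes also ensures that $Z\cap Y$ has dimension at most one, that $D\cap Y$ is reduced, and that $L\not\subset\Sing(D\cap Y)$.

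We now use the double projection from $L$ \cite[Theorems 4.3.3 and 4.3.7]{IP}. Let $E$ be the exceptional divisor of the blowup of $L$ in $Y$. After a flop, this blowup becomes a smooth projective threefold $Y^+$ on which $-K_{Y^+}=H-E$ and $A=H-2E$ are basepoint free. The morphism given by $|A|$ is a quintic del Pezzo fibration over $\P^1$ for $g=7$, and a conic bundle over $\P^2$ for $g=8$. For $g=9$, $10$ and $12$, it is a birational morphism onto $\P^3$, a quadric, and the quintic del Pezzo threefold, respectively. The flop is unique, so all of this is defined over $F$.

Take $\EE=\O(A)\oplus\O(-K_{Y^+})$ if $g=7$, and $\EE=\O(A)^{\oplus2}$ otherwise. In each case a general section vanishes on a curve of genus at most one. Let $Z^+\subset Y^+$ be the union of the flopped curves and the preimage of $Z$. It has dimension at most one, because $L\not\subset Z$. There is a birational morphism $Y^+-Z^+\to Y-Z$, under which $D$ pulls back to a reduced divisor. Lemma~\ref{bundle} gives an admissible family on $Y^+-Z^+$ which crosses that divisor. We push it forward to $Y$ and spread it out over $X$.

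\medskip
It remains to treat threefolds of Picard rank at least two. Such a threefold is obtained from a primitive Fano threefold by successively blowing up smooth curves, with a Fano threefold at every stage. Each of these blowups lowers the positive even integer $(-K)^3$. This integer is $2$ for a sextic double solid, so the sequence cannot start with one. By Lemma~\ref{blowup}, we may assume that $X$ is primitive of Picard rank at least two.

By the classification of Mori and Mukai (\cite{MM}, \cite[Chapter 7]{IP}), $X$ is then a conic bundle over $\P^2$ with discriminant of degree at most eight, or a conic bundle over $\P^1\times\P^1$. In the first case, apply Theorem~\ref{conic}. In the second, compose with a projection to $\P^1$. The generic fibre is a del Pezzo surface by adjunction, and it carries a conic bundle, so Theorem~\ref{fibration} applies.
\end{proof}

\section{Application to integral points in families}

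It is observed in \cite[section 7]{MR} that density of points integral with respect to the base locus of a linear system gives a dense set of members with an integral point. Property (H) lets us choose such a member outside any given thin set.

\begin{cor}
Let $X$ have property (H). Let $\phi\colon X\dashrightarrow\P^r$ be a dominant map with geometrically irreducible generic fibre, and let $Z$ be its base locus. Then there are a number field $K$ and an everywhere $Z$-integral set $R\subset X(K)$ such that $\phi(R)$ is not thin in $\P^r(K)$.
\end{cor}

\begin{proof}
Take $R$ as in the definition of property (H). A set which is not thin remains so over any finite extension \cite[Chapter 3]{Se}, so we may assume that $\phi$ is defined over $K$. An irreducible cover of $\P^r$ pulls back to an irreducible cover of $X$ of the same degree. Hence the preimage of a thin set is thin, and $\phi(R)$ is not thin.
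\end{proof}

\end{document}
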